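\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\EY}{{\overline Y}}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}

\begin{document}

\title{Subdivided Trees Are Determined by the $U$-Polynomial and the Chromatic Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley's tree isomorphism conjecture asserts that a tree is determined by its
chromatic symmetric function, or equivalently by its $U$-polynomial. We prove
the conjecture for every tree obtained from an arbitrary tree by subdividing
each edge once. More generally we prove it whenever the distances between the
vertices of degree other than two have a common factor greater than one.
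No restriction is placed on the degrees, the diameter or the pattern of
branching. In the first case four colours of the extended Tutte symmetric
function of Merino and Noble already determine the tree.
\end{abstract}

\section{Introduction}

This paper concerns a question raised by Stanley in 1995~\cite{stanley}: can a
tree be recovered from its chromatic symmetric function? We say that a tree is
\emph{determined} by an invariant if every tree on which the invariant takes the
same value is isomorphic to it. The assertion that every tree is determined by
its chromatic symmetric function is known as Stanley's tree isomorphism
conjecture. On trees this function carries the same information as the
$U$-polynomial of Noble and Welsh~\cite{nw}. By the equivalences proved
in~\cite{nw,sarmiento,mn}, the same is true of the polychromate, the Tutte
symmetric function and the extended versions of all three. So the conjecture is
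a statement about all of these invariants at once.

The conjecture has been checked for trees with at most $29$
vertices~\cite{hj}. It has been proved for spiders~\cite{mmw}, for trees with
two vertices of degree at least three~\cite{wyz}, for
caterpillars~\cite{az,ls} and for trees of diameter at most five~\cite{got}.
There are also results for trees in which every non-leaf is adjacent to a leaf
and the numbers of such leaves are sufficiently varied~\cite{awan,zeng}. Each of
these classes restricts the way in which a tree may branch. For instance, none
of them contains a tree homeomorphic to a large complete binary tree.

Our main result, Theorem~\ref{th:main}, has no restriction of this kind. Take
any tree $T$ and any $L\geq 2$, and replace every edge of $T$ by a path of
length $L$. We show that the resulting tree is determined by its chromatic
symmetric function, among all simple graphs. For $L=2$ this covers exactly the
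trees whose vertices of degree other than two all lie in one class of the
bipartition. The case $L=1$ is the full conjecture, which we do not prove.
Orellana and Tomba~\cite{ot} recently showed that if one attaches a leaf to
every vertex, the conjecture for the resulting trees is equivalent to the full
conjecture. By contrast, putting a new vertex on every edge gives a problem that
can be solved completely.

The main step is to find a two-parameter family of points at which the
$U$-polynomial does not change when a pendant path with $L$ vertices is removed.
At these points we take a second derivative, which enumerates pairs of disjoint
subtrees. One parameter is used to cancel all terms in which the first subtree
is cut off along more than one edge of $T$. The other is left free to record the
shape of the second subtree. What survives is enough to root $T$ near its
centroid, and the proof ends with unique factorization.

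The paper is arranged as follows. Section two fixes our notation for trees. In
section three we recall the polynomials that we need and the earlier results on
which we build. Section four contains the proof of the main theorem and its
consequences. We close with some open problems.

\section{Trees, limbs and subdivisions}

All trees are finite and non-empty, and $|T|$ denotes the number of vertices of
$T$. A \emph{subtree} is a non-empty connected subgraph. If $C$ is a subtree of
$T$ then $T-C$ is the forest obtained by deleting the vertices of $C$.

Let $B$ be a rooted tree. For a vertex $v$ we write $B_v$ for the tree formed by
$v$ and its descendants, rooted at $v$. For $j\geq 0$ we let $B[j]$ be the tree
obtained by attaching a pendant path with $j$ new vertices to the root of $B$
and moving the root to the far end of that path. Thus $B[0]=B$.

A \emph{limb} of a tree $T$ is one of the two components of $T-e$ for some edge
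$e$, rooted at the endpoint of $e$ that it contains. Limbs are essentially the
shapes of Loebl and Sereni~\cite{ls}. A tree with $m$ edges has $2m$ limbs, and
we let $N_p(T)$ be the number having $p$ vertices. If $C$ is a subtree then
every component of $T-C$ is a limb, and we root it accordingly. Every tree with
$n$ vertices has a \emph{centroid}, that is, a vertex $v$ such that each
component of $T-v$ has at most $\lfloor n/2\rfloor$ vertices.

The \emph{$L$-subdivision} $T^{(L)}$ is formed by replacing each edge of $T$ by
a path with $L$ edges. The vertices of $T$ are called its \emph{original}
vertices, and if $T$ is rooted then $T^{(L)}$ has the same root. We allow $T$ to
have vertices of degree two. So a tree is an $L$-subdivision if and only if $L$
divides the distance between any two of its vertices of degree other than two.
The limbs of $T^{(L)}$ are the trees $B^{(L)}[j]$, where $B$ is a limb of $T$
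and $0\leq j\leq L-1$. Such a limb has $L(|B|-1)+j+1$ vertices, so
\begin{equation}\label{eq:Nsub}
N_t(T^{(L)})=N_{\lceil t/L\rceil}(T)\qquad (t\geq 1).
\end{equation}

\section{Polynomials of trees}

The $U$-polynomial of a graph $G=(V,E)$ was introduced in~\cite{nw}. It is given
by
\[
U_G(\vect x,\eta)=\sum_{A\subseteq E}x_{n_1}\cdots x_{n_k}\,(\eta-1)^{|A|-|V|+k},
\]
where $n_1,\ldots,n_k$ are the orders of the components of $(V,A)$. For a forest
the exponent of $\eta-1$ is always zero and we omit $\eta$. The polynomial is
multiplicative over components, and equals $1$ for the empty graph. For a tree
$G$, the terms of degree two in $U_G$ record the numbers $N_t(G)$.

The chromatic symmetric function is $X_G=\sum_\chi\prod_{v\in V}w_{\chi(v)}$,
where $\chi$ runs over the proper colourings of $G$ with positive integers and
$w_1,w_2,\ldots$ are commuting indeterminates. Let $p_j=\sum_i w_i^j$. It is
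shown in~\cite{stanley,nw} that for a tree
\[
X_G=(-1)^{|V|}U_G(x_j=-p_j).
\]
The $p_j$ are algebraically independent, so two trees have the same chromatic
symmetric function if and only if they have the same $U$-polynomial.

The extended Tutte symmetric function of Merino and Noble~\cite{mn} is
\[
\EY_G(\vect w,\vect t)=\sum_\chi\prod_{v\in V}w_{\chi(v)}\prod_i(1+t_i)^{b_i(\chi)},
\]
where $\chi$ now runs over all colourings and $b_i(\chi)$ counts the edges with
both ends coloured $i$. For a tree, their power-sum expansion of $\EY$ reads
\begin{equation}\label{eq:Y}
\EY_G(\vect w,\vect t)=U_G\Bigl(x_j=\sum_i w_i(w_it_i)^{j-1}\Bigr).
\end{equation}

Differentiation with respect to power sums goes back to Stanley~\cite{stanley}
and was applied to the tree conjecture by Wang, Yu and Zhang~\cite{wyz}. We use
the derivation
\[
D_z=\sum_{t\geq 1}z^{t-1}\frac{\partial}{\partial x_t}.
\]
Applying $D_z$ to $U_G$ amounts to marking one component of $(V,A)$. So for a
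tree $G$
\begin{equation}\label{eq:D}
D_zU_G=\sum_{C}z^{|C|-1}U_{G-C},
\end{equation}
where the sum is over all subtrees of $G$.

Next we define the \emph{subtree polynomial} of a tree $T$ by
\[
S_T(q,c)=\sum_C q^{|C|-1}c^{\,d(C)},
\]
where the sum is over all subtrees and $d(C)$ is the number of components of
$T-C$. This is equivalent to the polynomial of Chaudhary and Gordon~\cite{cg},
as shown in~\cite{amwz}. Martin, Morin and Wagner~\cite{mmw} proved that it is
determined by $X_T$, and Eisenstat and Gordon~\cite{eg} showed that it does not
distinguish all trees. Subdividing does not repair this, because
\[
S_{T^{(L)}}(q,c)-S_T\bigl(q^L,\,c(1+q+\cdots+q^{L-1})\bigr)
\]
counts only subtrees with no original vertex and so depends only on $|T|$ and
$L$.

For a rooted tree $B$ let $R_B(q,c)$ be the part of the sum $S_B$ that comes
from subtrees containing the root. Throughout the paper we put
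\[
\sigma_B=\sum_{v\neq\text{root}}R_{B_v}\qquad\text{and}\qquad\theta=q+c-1.
\]
Directly from the definition,
\begin{equation}\label{eq:R}
R_B=\prod_{v\text{ a child of the root}}(c+qR_{B_v}).
\end{equation}
Classifying subtrees by their vertex nearest to the root gives the first of the
following identities, and the second follows from the first
and~\eqref{eq:R}.
\begin{equation}\label{eq:S}
S_B=R_B+c\,\sigma_B,\qquad S_{B[1]}=S_B+c+\theta R_B.
\end{equation}
As a polynomial in $q$, $R_B$ is monic of degree $|B|-1$. If the root has degree
$d$ then induction using~\eqref{eq:R} gives
\begin{equation}\label{eq:Rvalues}
R_B(q,0)=q^{|B|-1},\qquad R_B(0,c)=c^d,\qquad R_B\equiv 1\pmod\theta.
\end{equation}

The next result is, in a different normalization, due to Gordon and
McMahon~\cite{gm}. We include the short proof because we shall need a variant of
it.

\begin{proposition}\label{prop:rooted}
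A rooted tree $B$ is determined up to rooted isomorphism by $R_B$.
\end{proposition}
\begin{proof}
Each factor $c+qR_{B_v}$ in~\eqref{eq:R} is monic in $q$, is congruent to a
power of $q$ modulo $c$ and has constant term $c$. By Eisenstein's criterion at
the prime $c$ it is irreducible in $\mathbb Q[q,c]$. So $R_B$ determines the
multiset of polynomials $R_{B_v}$, as $v$ runs over the children of the root,
and the result follows by induction.
\end{proof}

\section{Subdivided trees}

Throughout this section $L$ is a fixed integer with $L\geq 2$.

\subsection{Recognizing a subdivision}

We first show that the terms of degree two in the $U$-polynomial detect whether
a tree is an $L$-subdivision.

\begin{proposition}\label{prop:recognize}
Let $G$ and $T$ be trees with $N_t(G)=N_t(T^{(L)})$ for all $t$. Then $G$ is an
$L$-subdivision.
\end{proposition}
\begin{proof}
The trees $G$ and $T^{(L)}$ have the same number $m$ of edges, so $L$ divides
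$m$. We may assume that $m>0$. For a vertex $v$ of $G$ let
$b_{v,1},b_{v,2},\ldots$ be the orders of the components of $G-v$. Their sum is
$m$. Every limb occurs exactly once as one of these components, and exactly once
as the complement of one. Hence
\[
\sum_t N_t(G)s^t=\sum_{v,i}s^{b_{v,i}}=\sum_{v,i}s^{m+1-b_{v,i}},
\]
and therefore, with $N_0(G)=0$,
\begin{equation}\label{eq:jumps}
\sum_{t\geq 0}\bigl(N_t(G)-N_{t+1}(G)\bigr)s^t
=\sum_{v,i}\bigl(s^{b_{v,i}}-s^{m-b_{v,i}}\bigr).
\end{equation}
By~\eqref{eq:Nsub}, only exponents divisible by $L$ occur on the left. On the
right, a vertex of degree two contributes $0$ and a leaf contributes $s^m-1$.

Suppose that some $b_{v,i}$ with $v$ of degree at least three is not divisible
by $L$, and let $b$ be the least such number. The term $s^b$ must cancel
in~\eqref{eq:jumps}, so $b=m-b_{w,j}$ for some $j$ and some vertex $w$ of degree
at least three. Then $b=\sum_{i\neq j}b_{w,i}$ is a sum of at least two positive
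integers. Each is smaller than $b$ and at least one is not divisible by $L$,
contradicting the choice of $b$.

So $L$ divides $b_{v,i}$ whenever $v$ does not have degree two. Now consider a
path of length $\ell\geq 1$ whose internal vertices have degree two in $G$ and
whose ends $v$ and $w$ do not. The orders of the component of $G-v$ containing
$w$ and of the component of $G-w$ containing $v$ sum to $m+\ell$. Thus $L$
divides $\ell$. These paths partition the edges of $G$, and the result follows.
\end{proof}

\subsection{A family of evaluations}

Let $u_j$ denote the $U$-polynomial of the path with $j$ vertices, and put
$u_0=1$. For $j\geq 1$, $u_j-x_j$ is a polynomial in $x_1,\ldots,x_{j-1}$. So
given complex numbers $a$ and $b$, there are unique $x_1,\ldots,x_L$ for which
\begin{equation}\label{eq:u}
u_j=0\quad(1\leq j\leq L-2),\qquad u_{L-1}=a,\qquad u_L=b.
\end{equation}
We define the remaining coordinates by the recurrence
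\begin{equation}\label{eq:rec}
x_{k+L}+a\,x_{k+1}+b\,x_k=x_k\qquad(k\geq 1),
\end{equation}
and call the resulting point $\vect x(a,b)$. Each of its coordinates is a
polynomial in $a$ and $b$.

\begin{proposition}\label{prop:pendant}
Let $H'$ be obtained from a tree $H$ by attaching a pendant path with $L$ new
vertices at a vertex $v$. Then $U_{H'}=U_H$ at the point $\vect x(a,b)$.
\end{proposition}
\begin{proof}
Fix a set $A$ of edges of $H$ and suppose that the component of $(V(H),A)$
containing $v$ has $k$ vertices. Sum over all subsets of the $L$ new edges.
Either all of them are present, or the absent edge nearest to $v$ cuts off a
path with $j$ vertices, where $1\leq j\leq L$. So the factor $x_k$ is replaced
by $x_{k+L}+\sum_{j=1}^L u_jx_{k+L-j}$. By~\eqref{eq:u} and~\eqref{eq:rec} this
is equal to $x_k$.
\end{proof}

In particular $u_{j+L}=u_j$ at $\vect x(a,b)$ for all $j\geq 1$. We need the
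following more general statement.

\begin{corollary}\label{cor:collapse}
Let $H$ be obtained from an $L$-subdivision $B^{(L)}$ by attaching pendant paths
with $i\geq 0$ and $j\geq 0$ new vertices at two original vertices, which may
coincide. Then $U_H=u_{i+j+1}$ at $\vect x(a,b)$.
\end{corollary}
\begin{proof}
Reduce $B$ to the path joining the two vertices by deleting leaves one at a
time. Each step removes from $H$ a pendant path with $L$ vertices. What remains
is a path with $i+j+1+Lr$ vertices for some $r\geq 0$.
\end{proof}

For a rooted tree $B$ we define a polynomial in $\vect x$ and $y$ by
\[
K_B(y)=\sum_{j=0}^{L-1}y^{L-1-j}\,U_{B^{(L)}[j]}.
\]
It enumerates the $L$ ways in which a marked subtree can stop on a subdivided
edge leading to $B$. By Corollary~\ref{cor:collapse} and~\eqref{eq:u},
\begin{equation}\label{eq:K}
K_B(y)=ay+b\quad\text{at }\vect x(a,b),\text{ for every }B.
\end{equation}

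\begin{proposition}\label{prop:expand}
For any tree $T$,
\[
D_yU_{T^{(L)}}=\sum_C y^{L(|C|-1)}\prod_B K_B(y)+E_T(\vect x,y),
\]
where the sum is over the subtrees $C$ of $T$, the product is over the
components $B$ of $T-C$, and $E_T$ is a polynomial of degree at most $L-2$ in
$y$.
\end{proposition}
\begin{proof}
In~\eqref{eq:D}, group the subtrees of $T^{(L)}$ according to their original
vertices. Those with no original vertex have at most $L-1$ vertices, and they
give $E_T$. The original vertices of any other subtree span a subtree $C$ of
$T$. Such a subtree contains $C^{(L)}$, which has $L(|C|-1)+1$ vertices. For
each component $B$ of $T-C$ it also contains the first $L-1-j$ new vertices on
the edge from $C$ to $B$, for some $j$ with $0\leq j\leq L-1$, leaving the
component $B^{(L)}[j]$. These choices of $j$ are independent.
\end{proof}

We now compute the derivatives of the terms of $K_B$. Here and below, we
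differentiate first and evaluate at $\vect x(a,b)$ afterwards. For $j\geq 0$ let
\[
\alpha_j=\sum_{i=0}^{j}z^iu_{j-i},\qquad
\beta_j=\sum_{i=0}^{L-1}z^{L-1-i}u_{i+j+1}.
\]

\begin{proposition}\label{prop:first}
Let $B$ be a rooted tree and $j\geq 0$. Put $q=z^L$ and $c=az+b$. Then at
$\vect x(a,b)$
\[
D_zU_{B^{(L)}[j]}=\alpha_jR_B(q,c)+\beta_j\sigma_B(q,c)+e_j(|B|),
\]
where $e_j(|B|)$ is a polynomial in $a$, $b$ and $z$ that depends on $B$ only
through $|B|$.
\end{proposition}
\begin{proof}
We split the subtrees in~\eqref{eq:D} into three classes.

First take those containing the root of $B$. As in the previous proof, and
using~\eqref{eq:K}, their intersections with $B^{(L)}$ contribute
$\sum_C q^{|C|-1}c^{d(C)}=R_B$, where $C$ runs over the subtrees of $B$
containing its root. Independently they contain the first $i$ vertices of the
added path, leaving a path with $j-i$ vertices. The total is $\alpha_jR_B$.

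Next take those containing a vertex of $B$ but not its root. Let $v$ be the
vertex of $B$ in the subtree that is nearest to the root, and let $w$ be its
parent in $B$. The intersection with $B_v^{(L)}$ contributes $R_{B_v}$. The
subtree also contains $L-1-i$ of the new vertices on the edge $vw$, where
$0\leq i\leq L-1$. The remaining component is $(B-B_v)^{(L)}$ with a pendant
path of $i$ vertices at $w$ and one of $j$ vertices at the root. By
Corollary~\ref{cor:collapse} it contributes $u_{i+j+1}$. Summing over $i$ and
$v$ gives $\beta_j\sigma_B$.

Every other subtree lies in the added path or in the interior of one subdivided
edge. By Corollary~\ref{cor:collapse}, the contribution of the added path does
not depend on $B$. For the same reason, the contribution of a subdivided edge
depends neither on the edge nor on $B$. There are $|B|-1$ such edges, so this
class gives $e_j(|B|)$.
\end{proof}

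\begin{proposition}\label{prop:DK}
Suppose that $ay+b=0$, and put $q=z^L$ and $c=az+b$. Then at $\vect x(a,b)$
\[
(y-z)D_zK_B(y)=(y^L-1)S_B-\theta R_B+e(|B|),
\]
where $e(|B|)$ is a polynomial in $a$, $b$, $y$ and $z$ that depends on $B$ only
through $|B|$.
\end{proposition}
\begin{proof}
For any numbers $\gamma_0,\ldots,\gamma_L$ we have
\begin{equation}\label{eq:abel}
(y-z)\sum_{j=0}^{L-1}y^{L-1-j}\gamma_j
=y^L\gamma_0-\gamma_L+\sum_{j=1}^{L}y^{L-j}(\gamma_j-z\gamma_{j-1}).
\end{equation}
From~\eqref{eq:u} and the periodicity of $u_1,u_2,\ldots$ we obtain
\[
\alpha_0=1,\qquad\alpha_L=q+c,\qquad\beta_0=\beta_L=c,
\]
and for $j\geq 1$
\[
\alpha_j-z\alpha_{j-1}=u_j,\qquad
\beta_j-z\beta_{j-1}=u_{j+L}-z^Lu_j=(1-q)u_j.
\]
Since $\sum_{j=1}^Ly^{L-j}u_j=ay+b=0$, the last sum in~\eqref{eq:abel} vanishes
both for $\gamma=\alpha$ and for $\gamma=\beta$. So
Proposition~\ref{prop:first} gives
\[
(y-z)D_zK_B(y)=(y^L-q-c)R_B+(y^L-1)c\,\sigma_B+e(|B|),
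\]
and the result follows from~\eqref{eq:S}.
\end{proof}

\subsection{The limb sums}

For a tree $T$ with $n$ vertices and $1\leq p\leq n-1$, we define the \emph{limb
sum}
\[
A_p(T)=\sum_{|B|=p}S_B-\theta\sum_{|B|<p}R_B,
\]
where both sums are over limbs of $T$. It is a polynomial in $q$ and $c$.

\begin{theorem}\label{th:sums}
Let $T$ and $T'$ be trees whose $L$-subdivisions have the same $U$-polynomial.
Then $T$ and $T'$ have the same order, the same numbers $N_p$, the same subtree
polynomial and the same limb sums.
\end{theorem}
\begin{proof}
By~\eqref{eq:Nsub} the numbers $N_p$ agree, and so the trees have the same order
$n$. Root $T$ anywhere and apply Proposition~\ref{prop:first} with $j=0$, $a=0$
and $b=c$. This shows that $D_zU_{T^{(L)}}=S_T(z^L,c)+e_0(n)$ at $\vect x(0,c)$.
Hence $S_T=S_{T'}$.

Now fix complex numbers $z$ and $c$, and put $q=z^L$. For $y\neq z$ let
\[
a=\frac{c}{z-y},\qquad b=\frac{cy}{y-z},
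\]
so that $ay+b=0$ and $az+b=c$. Apply $D_z$ to the identity in
Proposition~\ref{prop:expand} and evaluate at $\vect x(a,b)$.
By~\eqref{eq:K} every factor $K_B(y)$ vanishes there. So the derivative of a
product of two or more factors vanishes too. The empty product, which comes from
$C=T$, has derivative zero. The only subtrees that remain are those for which
$T-C$ is a single limb, and each limb arises from exactly one of them. Thus
\[
D_zD_yU_{T^{(L)}}=\sum_By^{L(n-|B|-1)}D_zK_B(y)+D_zE_T,
\]
where the sum is over the limbs of $T$. Let
\[
\Phi_T(Y)=\sum_BY^{n-|B|-1}\bigl((Y-1)S_B-\theta R_B\bigr).
\]
By Proposition~\ref{prop:DK},
\[
(y-z)D_zD_yU_{T^{(L)}}
=\Phi_T(y^L)+\sum_pN_p(T)\,y^{L(n-p-1)}e(p)+(y-z)D_zE_T.
\]
The left-hand side and the middle sum are unchanged if $T$ is replaced by $T'$.
Hence
\begin{equation}\label{eq:growth}
\Phi_T(y^L)-\Phi_{T'}(y^L)=(y-z)\bigl(D_zE_{T'}-D_zE_T\bigr).
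\end{equation}

Let $y\to\infty$. Then $a\to 0$ and $b\to c$, so each coordinate of
$\vect x(a,b)$ stays bounded. The polynomials $D_zE_T$ and $D_zE_{T'}$ have
degree at most $L-2$ in $y$, so the right-hand side of~\eqref{eq:growth} is
$O(|y|^{L-1})$. The left-hand side is a polynomial in $y^L$ whose coefficients
depend only on $q$ and $c$. It must therefore be constant.

So for $1\leq p\leq n-1$ the coefficient of $Y^{n-p}$ is the same in $\Phi_T$
and $\Phi_{T'}$. This coefficient is
\[
\sum_{|B|=p}S_B-\sum_{|B|=p-1}(S_B+\theta R_B)=A_p-A_{p-1},
\]
where $A_0=0$. As $z$ and $c$ were arbitrary, the limb sums agree as
polynomials.
\end{proof}

\subsection{Reconstruction}

It remains to recover a tree from its subtree polynomial and its limb sums. The
centroid has been used for similar purposes in~\cite{os,ls}. When some limb has
about half of the vertices, we need the following variant of the argument of
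Gordon and McMahon. For a rooted tree $B$ and $k\in\{1,2\}$ let
\[
g^{(k)}_B=kR_B-c\,\frac{R_B-1}{\theta}.
\]
This is a polynomial by~\eqref{eq:Rvalues}, and
\begin{equation}\label{eq:g}
(c-k\theta)R_B-c=-\theta\,g^{(k)}_B.
\end{equation}
So $g^{(k)}_B$ determines $R_B$, and hence determines $B$ by
Proposition~\ref{prop:rooted}.

\begin{proposition}\label{prop:irred}
Let $B$ be a rooted tree whose root has degree $d$.
\begin{enumerate}
\item As a polynomial in $q$, $g^{(k)}_B$ has degree $|B|-1$ and leading
coefficient $k$.
\item If $d\geq 2$, or if $d=1$ and $k=2$, then $g^{(k)}_B$ is irreducible in
$\mathbb Q[q,c]$.
\item $g^{(1)}_{B[1]}=q\,g^{(1)}_B$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part holds because $(R_B-1)/\theta$ has smaller degree in $q$ than
$R_B$. By~\eqref{eq:Rvalues} we have $g^{(k)}_B\equiv kq^{|B|-1}\pmod c$ and
\[
g^{(k)}_B(0,c)=kc^d-(c+c^2+\cdots+c^d).
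\]
Under the hypotheses of the second part this is divisible by $c$ but not by
$c^2$, so Eisenstein's criterion applies. For the third part, note that
$c-\theta=1-q$ and
\[
(1-q)(c+qR_B)-c=q\bigl((1-q)R_B-c\bigr),
\]
and use~\eqref{eq:g}.
\end{proof}

\begin{theorem}\label{th:reconstruct}
A tree $T$ is determined by its order, the numbers $N_p(T)$, its subtree
polynomial and its limb sums.
\end{theorem}
\begin{proof}
Let $n=|T|$, which we may assume is at least two, and let
$h=\lfloor n/2\rfloor$. Root $T$ at a centroid $v$. The limbs not containing $v$
are the trees $T_w$ with $w\neq v$, and they have at most $h$ vertices. The
other limbs have at least $n-h$ vertices.

If $n$ is even then at most one edge splits $T$ into equal parts, so $N_h(T)$ is
$0$ or $2$. If $n$ is odd then the limbs with $h$ vertices are components of
$T-v$, so $N_h(T)\leq 2$. The given data tell us which of the following three
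cases holds.

\emph{Case 1: $N_h(T)=0$.} The limbs with fewer than $h$ vertices are exactly
the trees $T_w$ with $w\neq v$. So $A_h=-\theta\sigma_T$. Therefore we know
$R_T=S_T-c\,\sigma_T$, and Proposition~\ref{prop:rooted} applies.

\emph{Case 2: $N_h(T)=1$.} Here $n=2h+1$, and exactly one component $B$ of $T-v$
has $h$ vertices. Let $P=T-B$ and $Q=B[1]$, both rooted at $v$. Then $T$ is
obtained from $P$ and $Q$ by identifying their roots, so
$\sigma_T=\sigma_P+\sigma_Q$ and
\[
S_T=R_PR_Q+c\,\sigma_T.
\]
The only limb with $h+1$ vertices is $P$. Using~\eqref{eq:S} we get
\[
A_h=S_B-\theta(\sigma_T-R_B)=S_Q-c-\theta\sigma_T,\qquad
A_{h+1}=S_P-\theta\sigma_T.
\]
Put $\lambda=c-2\theta$. Then $A_h+A_{h+1}+c=R_P+R_Q+\lambda\sigma_T$, and
eliminating $\sigma_T$ gives
\[
\lambda^2S_T-c\lambda(A_h+A_{h+1}+c)+c^2
=(\lambda R_P-c)(\lambda R_Q-c)=\theta^2g^{(2)}_Pg^{(2)}_Q.
\]
Both $P$ and $Q$ have at least two vertices. So by
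Proposition~\ref{prop:irred}, $g^{(2)}_P$ and $g^{(2)}_Q$ are irreducible with
leading coefficient $2$. Unique factorization now determines the unordered pair
of rooted trees $P$, $Q$, and hence $T$.

\emph{Case 3: $N_h(T)=2$.} Here $T$ consists of two disjoint limbs $P$ and $Q$,
each with $h$ vertices, whose roots are joined by a path of length
$r=n-2h+1\in\{1,2\}$. Put $\sigma=\sigma_P+\sigma_Q$. Then
\[
A_h=S_P+S_Q-\theta\sigma=R_P+R_Q+(1-q)\sigma
\]
and
\[
S_T=c(R_P+R_Q+\sigma)+
\begin{cases}
qR_PR_Q&\text{if }r=1,\\
(c+qR_P)(c+qR_Q)&\text{if }r=2.
\end{cases}
\]
By~\eqref{eq:g},
\[
\theta^2g^{(1)}_Pg^{(1)}_Q-c^2=(1-q)^2R_PR_Q-c(1-q)(R_P+R_Q).
\]
So eliminating $\sigma$ gives, for either value of $r$,
\[
(1-q)^2S_T-c(1-q)A_h
=q^r\bigl(\theta^2g^{(1)}_Pg^{(1)}_Q-c^2\bigr)+(r-1)c^2(1-q)^2.
\]
Thus we know $g^{(1)}_Pg^{(1)}_Q$.

Write $P=P'[i]$ and $Q=Q'[j]$, where neither the root of $P'$ nor that of $Q'$
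has degree one. By Proposition~\ref{prop:irred},
\[
g^{(1)}_Pg^{(1)}_Q=q^{i+j}g^{(1)}_{P'}g^{(1)}_{Q'}.
\]
Each of the last two factors is $1$ if the corresponding tree is a single
vertex. Otherwise it is irreducible, and monic of degree at least two in $q$. So
unique factorization determines $i+j$ and the unordered pair of rooted trees
$P'$, $Q'$. Joining their roots by a path of length $i+j+r$ gives $T$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $T$ be any tree, let $L\geq 2$ and let $G=T^{(L)}$. Suppose that $H$ is a
simple graph with $X_H=X_G$, or an arbitrary graph with $U_H=U_G$. Then $H$ is
isomorphic to $G$.
\end{theorem}
\begin{proof}
The $U$-polynomial determines the numbers of vertices, edges and components of a
graph. For a simple graph so does the chromatic polynomial, which is a
specialization of $X$. So in either case $H$ is a tree with $U_H=U_G$. By
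Proposition~\ref{prop:recognize}, $H$ is the $L$-subdivision of a tree $T'$. By
Theorems~\ref{th:sums} and~\ref{th:reconstruct}, $T'$ is isomorphic to $T$.
\end{proof}

The proof uses only a small part of $U_G$, which can be described in terms of
the extended Tutte symmetric function.

\begin{corollary}\label{cor:colours}
For $L\geq 2$, every $L$-subdivision $G$ of a tree is determined among trees by
the polynomial obtained from $\EY_G$ by setting $w_i=0$ for all $i>L+2$. In
particular four colours suffice for a tree in which every edge has been
subdivided once.
\end{corollary}
\begin{proof}
In Proposition~\ref{prop:recognize} and Theorem~\ref{th:sums}, $U_G$ enters only
through the numbers $N_t(G)$ and the values of $D_zU_G$ and $D_zD_yU_G$ at the
points $\vect x(a,b)$. We show that for any tree $G$ these can be read from the
given polynomial. By~\eqref{eq:Y}, that polynomial determines
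\[
F=U_G\Bigl(x_j=\sum_{i=1}^{L+2}w_iz_i^{\,j-1}\Bigr)
\]
as a polynomial in the $w_i$ and $z_i$. The coefficient of the monomial $w_1w_2$
in $F$ is $\sum_tN_t(G)z_1^{t-1}z_2^{|G|-t-1}$.

Suppose that $s^L+as+b-1$ has distinct roots $z_1,\ldots,z_L$.
By~\eqref{eq:rec} there are $w_1,\ldots,w_L$ such that the $j$th coordinate of
$\vect x(a,b)$ is $\sum_{i=1}^Lw_iz_i^{j-1}$ for all $j$. Put $z_{L+1}=z$ and
$z_{L+2}=y$. The two required values are then $\partial F/\partial w_{L+1}$ and
$\partial^2F/\partial w_{L+1}\partial w_{L+2}$ at $w_{L+1}=w_{L+2}=0$. Such
pairs $(a,b)$ are dense, so the remaining values follow by continuity.
\end{proof}

\section{Conclusions and open problems}

We have shown that for every $L\geq 2$ the map $T\mapsto X_{T^{(L)}}$ is a
complete invariant of trees. In particular every tree with $m$ edges is
homeomorphic to a tree with $2m$ edges that is determined by its chromatic
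symmetric function. It also follows that Stanley's conjecture is equivalent to a
statement about specialization: it holds if and only if, for trees, $U_T$
determines $U_{T^{(2)}}$.

The hypothesis $L\geq 2$ is needed in~\eqref{eq:K}. There the weight $ay+b$ of a
boundary edge depends on the variable marking the subtree, so it can be zero for
one marked subtree and non-zero for another. When $L=1$ the parameter $a$ is not
available and the two weights coincide.

The natural next case is that of trees in which no two vertices of degree at
least three are adjacent. For these the paths may have lengths with no common
factor, and Corollary~\ref{cor:collapse} no longer applies. In view of
Corollary~\ref{cor:colours}, we also ask whether some fixed number of colours in
the extended Tutte symmetric function is enough to determine every tree.

\begin{thebibliography}{99}

\bibitem{amwz} J.~Aliste-Prieto, J.~L. Martin, J.~D. Wagner and J.~Zamora.
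Chromatic symmetric functions and polynomial invariants of trees.
arXiv:2402.10333, 2024.

\bibitem{az} J.~Aliste-Prieto and J.~Zamora. Proper caterpillars are
distinguished by their chromatic symmetric function. \emph{Discrete Math.},
315--316:158--164, 2014.

\bibitem{awan} S.~A. Awan. First-derivative chromatic symmetric reconstruction
for proper trees. arXiv:2609.13464, 2026.

\bibitem{cg} S.~Chaudhary and G.~Gordon. Tutte polynomials for trees.
\emph{J. Graph Theory}, 15:317--331, 1991.

\bibitem{eg} D.~Eisenstat and G.~Gordon. Non-isomorphic caterpillars with
identical subtree data. \emph{Discrete Math.}, 306:827--830, 2006.

\bibitem{got} M.~Gonzalez, R.~Orellana and M.~Tomba. The chromatic symmetric
function in the star-basis. arXiv:2404.06002, 2024.

\bibitem{gm} G.~Gordon and E.~McMahon. A greedoid polynomial which distinguishes
rooted arborescences. \emph{Proc. Amer. Math. Soc.}, 107:287--298, 1989.

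\bibitem{hj} S.~Heil and C.~Ji. On an algorithm for comparing the chromatic
symmetric functions of trees. arXiv:1801.07363, 2018.

\bibitem{ls} M.~Loebl and J.-S. Sereni. Isomorphism of weighted trees and
Stanley's isomorphism conjecture for caterpillars. \emph{Ann. Inst. Henri
Poincar\'e D}, 6:357--384, 2019.

\bibitem{mmw} J.~L. Martin, M.~Morin and J.~D. Wagner. On distinguishing trees
by their chromatic symmetric functions. \emph{J. Combin. Theory Ser. A},
115:237--253, 2008.

\bibitem{mn} C.~Merino and S.~D. Noble. The equivalence of two graph polynomials
and a symmetric function. \emph{Combin. Probab. Comput.}, 18:601--615, 2009.

\bibitem{nw} S.~D. Noble and D.~J.~A. Welsh. A weighted graph polynomial from
chromatic invariants of knots. \emph{Ann. Inst. Fourier}, 49:1057--1087, 1999.

\bibitem{os} R.~Orellana and G.~Scott. Graphs with equal chromatic symmetric
functions. \emph{Discrete Math.}, 320:1--14, 2014.

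\bibitem{ot} R.~Orellana and M.~Tomba. Proper implies improper for the chromatic
symmetric function. arXiv:2611.18940, 2026.

\bibitem{sarmiento} I.~Sarmiento. The polychromate and a chord diagram
polynomial. \emph{Ann. Comb.}, 4:227--236, 2000.

\bibitem{stanley} R.~P. Stanley. A symmetric function generalization of the
chromatic polynomial of a graph. \emph{Adv. Math.}, 111:166--194, 1995.

\bibitem{wyz} Y.~Wang, X.~Yu and X.-D. Zhang. A class of trees determined by
their chromatic symmetric functions. arXiv:2308.03980, 2023.

\bibitem{zeng} Z.~Zeng. Multiplicity-isolated cores and chromatic symmetric
reconstruction of trees. arXiv:2608.18179, 2026.

\end{thebibliography}

\end{document}
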